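\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\res}{\mathrm{res}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{\bf Dispersionless Fermionic Hierarchies from\\ Scalar Lax Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the dispersionless limits of three infinite series of fermionic hierarchies, which begin with the Kupershmidt, the SUSY two boson and the SUSY KdV equations. In each case a scalar Lax operator gives the Lax function, and a Gelfand-Dikii bracket of this function gives the Hamiltonian structure. For the last two series we construct infinite sets of nonlocal charges from the Lax function. We also show that the SUSY KdV hierarchy is a reduction of the bosonic BKP hierarchy, and that its dispersionless limit is bi-Hamiltonian with two local operators.
\end{abstract}

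\section{Introduction:}

For bosonic integrable models with a scalar Lax operator, the passage to the dispersionless limit follows a fixed rule [1]. The operator is replaced by its symbol and the commutator by a Poisson bracket. Residues of powers of the symbol give the conserved charges, and classical versions of the Gelfand-Dikii brackets give the Hamiltonian structures [2].

Models with fermions have resisted this treatment. Barcelos-Neto, Constandache and Das [3] found Lax functions for the dispersionless Kupershmidt [4] and SUSY KdV [5] equations by a direct search. They left three questions open: how these functions follow from Lax operators, how the Gelfand-Dikii brackets should be generalized, and how the nonlocal charges are related to the Lax function. Das and Popowicz [6] met the same difficulties for the SUSY two boson (sTB) equation [7]. Their later Moyal description [8] reaches the dispersionless equations only through a singular limit. Both [3] and [8] note that the first Hamiltonian structure of SUSY KdV is lost in the limit. The work closest to ours is that of Das, Krivonos and Popowicz [9]. Starting from the $N=2$ Lax operators of [10], they derived the Lax functions of a class of $N=1$ models, including one gauge equivalent to that of [6]. We borrow two ideas from them, namely, to use operators containing only $\partial$ and to scale different fermions differently. The questions about brackets and nonlocal charges were not settled in [9].

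In this paper, we answer all three questions for the Kupershmidt, the SUSY KdV and the sTB equations, and we do so for Lax operators of arbitrary order and for all their flows. Two further results concern SUSY KdV itself. With dispersion, its hierarchy is a reduction of the ordinary BKP hierarchy, which extends Alexandrov's theorem that KdV solves BKP [11]. Without dispersion, it has a local first Hamiltonian structure after all. In section {\bf 2}, we define three series of hierarchies and derive their Lax functions. In section {\bf 3}, we extend both Gelfand-Dikii brackets to the Kupershmidt series. In section {\bf 4}, we treat the sTB series and construct the nonlocal charges, including a general expression for a set of which only one member was found in [6]. Section {\bf 5} is devoted to SUSY KdV, and section {\bf 6} lists some remaining questions.

\section{Dispersionless Limit of Scalar Lax Operators:}

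Let us fix the notation. For a pseudo-differential operator, or a Laurent series in $p^{-1}$, the symbol $()_{\geq j}$ keeps the powers not less than $j$. We write $()_+=()_{\geq0}$ and $()_-$ for the remainder. The coefficient of $\partial^{-1}$ or $p^{-1}$ is denoted by res, and $\Tr=\int dx\,\res$. A star is the formal adjoint, and $P(\psi)$ is the result of applying $P$ to $\psi$. Fermionic gradients are defined by $\delta F=\int dx\,\delta\psi\,(\delta F/\delta\psi)$. Our Poisson bracket, opposite in sign to that of [3], is
\begin{equation}
\{A,C\}=A_pC_x-A_xC_p=(A_pC)_x-(A_xC)_p .\label{pb}
\end{equation}

For bosons $u_j$, fermions $\psi,\phi$ and $r=0$ or $1$, consider
\begin{equation}
K=\partial^\ell+\sum_{j=0}^{\ell-1}u_j\partial^j+\psi\,\partial^{-1}\phi,\qquad
L=\partial^{-r}K,\qquad m=\ell-r,\label{K}
\end{equation}
where $\ell\geq2$. Such operators are familiar from constrained KP hierarchies with bosonic eigenfunctions [12]. Every coefficient of $L$ is Grassmann even, so the usual operator calculus applies. Let $\Lambda=L^{1/m}$ be the monic root. The operators $B=B_k=(\Lambda^k)_{\geq r}$ and $\tilde B=\partial^rB\partial^{-r}$ are both differential, and we define the $k$th flow by
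\begin{equation}
(K_+)_t=(\tilde BK-KB)_+,\qquad \psi_t=\tilde B(\psi),\qquad \phi_t=-B^*(\phi).\label{flow}
\end{equation}
For a differential operator $P$ with even coefficients, we have $(P\psi\partial^{-1}\phi)_-=P(\psi)\partial^{-1}\phi$ and $(\psi\partial^{-1}\phi P)_-=\psi\partial^{-1}P^*(\phi)$. Hence (\ref{flow}) implies
\begin{equation}
L_t=[B,L].\label{lax}
\end{equation}
Since $[B,L]=-[\Lambda^k-B,L]$, the order of $\tilde BK-KB$ is at most $\ell+r-2$, and (\ref{flow}) is consistent. The operators with powers $\geq r$ and those with powers $<r$ form complementary Lie subalgebras. The usual argument then gives $\partial_{t_j}B_k-\partial_{t_k}B_j=[B_j,B_k]$, so the flows commute on $L$, $\psi$ and $\phi$.

The odd flows admit the self-adjoint reduction
\begin{equation}
\ell=2n,\qquad K=\sum_{j=0}^{n}\partial^ju_{2j}\partial^j+\psi\partial^{-1}\psi,\qquad u_{2n}=1 .\label{sa}
\end{equation}
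Indeed, $K^*=K$ shows that $-\partial^{-r}\Lambda^*\partial^r$ is also a monic root of $L$, so that
\begin{equation}
\Lambda^*=-\partial^r\Lambda\partial^{-r}.\label{adj}
\end{equation}
For odd $k$, the operator $\Lambda^k\partial^{-r}$ is therefore skew if $r=0$ and self-adjoint if $r=1$. Since $B=(\Lambda^k\partial^{-r})_+\partial^r$, we get $\tilde B=-B^*$, and (\ref{flow}) preserves (\ref{sa}). We study three series, each named after its member with $\ell=2$:
\begin{center}
\begin{tabular}{lll}
Kupershmidt series: & $r=0$, & $K$ self-adjoint, $k$ odd;\\
sTB series: & $r=1$, & $K$ general, all $k$;\\
SUSY KdV series: & $r=1$, & $K$ self-adjoint, $k$ odd.
\end{tabular}
\end{center}

We take the limit with the scaling
\begin{equation}
\partial\to\eps\partial,\quad \partial_t\to\eps\partial_t,\quad
\psi\to\eps^{-1/2}\psi,\quad \phi\to\eps^{-1/2}(\psi+\eps\alpha),\label{scale}
\end{equation}
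where $\alpha=0$ in the self-adjoint cases. The bilinears $w=\psi\psi_x$ and $\sigma=\psi\alpha$ satisfy
\begin{equation}
w\psi=w\psi_x=w_x\psi=0,\qquad \sigma\psi=\sigma\alpha=0,\qquad \psi\sigma_x=w\alpha .\label{nil}
\end{equation}

{\it In all three series, every scaled flow is polynomial in $\eps$. At $\eps=0$ the flows commute and are given by}
\begin{gather}
\lambda=p^{-r}\Big(p^\ell+\sum_{j<\ell}u_jp^j+\sigma p^{-1}-wp^{-2}\Big),\label{lam}\\
\lambda_t=\{B,\lambda\},\qquad B=(\lambda^{k/m})_{\geq r}=\sum_jb_jp^j,\label{dlax}\\
\psi_t=b_1\psi_x+\tfrac{1+r}{2}\,b_{1,x}\psi,\qquad
\alpha_t=(b_1\alpha-2b_2\psi_x-b_{2,x}\psi)_x .\label{dpsi}
\end{gather}
{\it In the self-adjoint cases only even $j$ occur in (\ref{lam}), and $\alpha$ is absent.}

To see this, write operators as series in $p=\eps\partial$, with the product $\sum_j(\eps^j/j!)\,\partial_p^jA\,\partial_x^jC$. The only term which could be singular is
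\begin{equation}
\eps^{-1}\sum_{j\geq0}(-\eps)^j\,\psi\,\partial_x^j(\psi+\eps\alpha)\,p^{-j-1}
=\sigma p^{-1}-wp^{-2}+O(\eps),
\end{equation}
and its pole is absent because $\psi^2=0$. Thus the coefficients of $L$ are polynomial in $\eps$. The recursion for $\Lambda$ divides only by $m$, so the same holds for $\Lambda$ and $B$. At $\eps=0$ the product is commutative, $L$ becomes $\lambda$, and $\eps L_t=[B,L]$ becomes (\ref{dlax}).

For the fermions, write $B=\sum b_j(\eps\partial)^j$. If $r=0$, then $B=\frac12(B-B^*)$, which gives $\eps^{-1}B(\psi)=b_1\psi_x+\frac12b_{1,x}\psi+O(\eps)$. If $r=1$, then $b_0=0$ and, with $\phi=\psi+\eps\alpha$,
\begin{equation}
\psi_t=\big(b_1\psi+\eps b_2\psi_x+O(\eps^2)\big)_x,\qquad
\phi_t=\big(b_1\phi-\eps(b_2\phi)_x+O(\eps^2)\big)_x .
\end{equation}
Subtracting and dividing by $\eps$ gives the equation for $\alpha$. Commutativity is an identity in $\eps$ and holds at $\eps=0$ as well.

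Finally, (\ref{pb}) and (\ref{dlax}) give
\begin{equation}
(\res\lambda^s)_t=(\res B_p\lambda^s)_x ,\label{cons}
\end{equation}
so that the charges $H_k=(m/k)\,\Tr\lambda^{k/m}$ are conserved by all the flows.

\section{Dispersionless Limit of Kupershmidt Hierarchies:}

For $r=0$ and $n=1$, the operator (\ref{sa}) is Kupershmidt's, and $\lambda=p^2+u-wp^{-2}$ is the Lax function found in [3]. With $B=p^3+\frac32up$ and the time rescaled by $4$, eqs.\ (\ref{dlax}) and (\ref{dpsi}) read
\begin{equation}
u_t=6uu_x-12\psi\psi_{xx},\qquad \psi_t=6u\psi_x+3u_x\psi .
\end{equation}

We now construct the Hamiltonian structures for all $n$. The two self-adjoint series can be treated together, by means of
\begin{equation}
\kappa=p^r\lambda=\sum_{j=0}^nu_{2j}p^{2j}-wp^{-2}.
\end{equation}
For a functional of $\kappa$, write $\delta F=\Tr X\delta\kappa$ with $X$ odd in $p$. Note that $X$ must contain a positive power, namely the term $-p\,\delta F/\delta w$. The classical second Gelfand-Dikii flow [2] is
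\begin{equation}
\kappa_t=J(X)=\{(\kappa X)_+,\kappa\}+\kappa\{\kappa,X\}_+ .\label{J}
\end{equation}
This moves $w$, and the problem is to extend it to $\psi$. For a general functional of $u_{2j}$ and $\psi$, let $q_j=\delta F/\delta u_{2j}$, $\chi=\delta F/\delta\psi$ and $X_-=\sum_{j<n}q_jp^{-2j-1}$. Define ${\cal P}_2$ by
\begin{align}
u_{2j,t}&=[J(X_-)]_{2j}+(j+\tfrac32)u_{2j+2}\psi\chi_x+(j+\tfrac12)u_{2j+2}\psi_x\chi
+\tfrac12u_{2j+2,x}\psi\chi,\nonumber\\
\psi_t&=\sum_{j<n}\Big[u_{2j+2}q_j\psi_x+\big((j+\tfrac32)u_{2j+2}q_{j,x}+(j+1)u_{2j+2,x}q_j\big)\psi\Big]
-\tfrac12u_0\chi,\label{P2}
\end{align}
where $[\;]_{2j}$ is the coefficient of $p^{2j}$.

{\it The operator ${\cal P}_2$ is Hamiltonian and reduces to (\ref{J}) on functionals of $\kappa$. In both self-adjoint series, the $k$th flow is ${\cal P}_2\,\delta H_k$.}

The proof uses a factorization of the Kupershmidt-Wilson type [13], with the free fields of the $WB_n$ algebra [14]. For $Y=\kappa X$, we have
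\begin{equation}
J(X)=\kappa\,{\cal J}(\log\kappa),\qquad {\cal J}(S)=\{Y_+,S\}+\{S,Y\}_+,
\end{equation}
and ${\cal J}$ is linear in $S$. For a single factor, put $Y=(p^2+U)Z$ and $g=\res Z$. Since $Z$ is odd in $p$, we have $Y_+=(p^2+U)Z_++gp$. The terms with $Z_+$ cancel, leaving
\begin{equation}
(p^2+U)\,{\cal J}(\log(p^2+U))=\{gp,p^2+U\}+2(p^2+U)g_x=2Ug_x+U_xg .
\end{equation}
In particular, ${\cal J}(\log p)=0$. Thus, for $\kappa=p^{-2}\prod_{i=1}^{n+1}(p^2+U_i)$, eq.\ (\ref{J}) follows from
\begin{equation}
U_{i,t}=2U_ig_{i,x}+U_{i,x}g_i,\qquad g_i=\res\frac{Y}{p^2+U_i}=\frac{\delta F}{\delta U_i}.\label{witt}
\end{equation}

Now take bosons $v_1,\dots,v_n$ and a fermion $\xi$ with the constant Hamiltonian structure
\begin{equation}
v_{i,t}=\tfrac12(\delta F/\delta v_i)_x,\qquad \xi_t=-\tfrac12\,\delta F/\delta\xi ,\label{free}
\end{equation}
and set
\begin{equation}
U_i=v_i^2\quad(i\leq n),\qquad U_{n+1}=-\xi\xi_x,\qquad \psi=V\xi,\qquad V=v_1\cdots v_n .
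\end{equation}
This agrees with $w=\psi\psi_x$. It is a locally invertible change of variables where the $v_i^2$ are distinct and nonzero. If $F$ depends only on the $U_i$, then, with $g=g_{n+1}$,
\begin{equation}
v_{i,t}=(v_ig_i)_x,\qquad \xi_t=g\xi_x+\tfrac12g_x\xi .\label{vxi}
\end{equation}
These imply (\ref{witt}). So (\ref{free}) induces (\ref{J}), and only the brackets of $\psi$ remain to be found.

When $\chi=0$, eq.\ (\ref{vxi}) gives
\begin{equation}
\psi_t=g\psi_x+\Big[\tfrac12g_x+\sum_{i\leq n}\Big(g_{i,x}+\frac{(g_i-g)U_{i,x}}{2U_i}\Big)\Big]\psi .
\end{equation}
Here we may put $U_{n+1}=0$, because $\xi\xi_x$ annihilates $\xi$ and $\xi_x$, and its derivative annihilates $\xi$. Then
\begin{gather}
g=\res\frac{\kappa X_-}{p^2}=\sum_jq_ju_{2j+2},\qquad
\sum_{i\leq n}g_i=\res\frac{\kappa_pX_-}{2p}=\sum_j(j+1)q_ju_{2j+2},\nonumber\\
\sum_{i\leq n}\frac{(g_i-g)U_{i,x}}{U_i}=-\res\frac{\kappa_xX_-}{p^2}=-\sum_jq_ju_{2j+2,x},
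\end{gather}
which yields the $q$ terms of $\psi_t$ in (\ref{P2}). When all $q_j=0$, we have $\delta F/\delta\xi=V\chi$ and $\delta F/\delta v_i=\xi\chi V/v_i$, so that
\begin{equation}
\psi_t=-\tfrac12V^2\Big(1-\xi\xi_x\sum_{i\leq n}U_i^{-1}\Big)\chi=-\tfrac12u_0\chi .
\end{equation}
Skew symmetry fixes the $\chi$ terms of $u_{2j,t}$. Thus ${\cal P}_2$ is (\ref{free}) in other variables. It obeys the Jacobi identity on an open set and, being polynomial, everywhere.

For $F=H_k$ we have $Y=\lambda^{k/m}$. This is odd in $p$, so $Y_+=B$. Since ${\cal J}(\log p)=0$ and $\{\lambda,Y\}=0$, eq.\ (\ref{J}) becomes (\ref{dlax}). To compare the fermion equations, note that $\chi=2f\psi_x+f_x\psi$ with $f=\delta H_k/\delta w$. Both (\ref{dpsi}) and (\ref{P2}) therefore have the form $\psi_t=c\psi_x+d\psi$, and (\ref{nil}) removes $w$ and $w_x$ from the coefficients. Such an equation gives $w_t=cw_x+(c_x+2d)w$, which determines $c$ and $d$. As the two flows agree on $w$, they agree on $\psi$. This completes the proof.

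The first structure follows from the shift $u_0\to u_0+b$, which takes ${\cal P}_2$ to ${\cal P}_2+b{\cal P}_1$, where
\begin{equation}
{\cal P}_1:\qquad(\kappa_+)_t=\{\kappa_+,X_-\}_+,\qquad\psi_t=-\tfrac12\chi .
\end{equation}
Hence ${\cal P}_1$ is Hamiltonian and compatible with ${\cal P}_2$. On functionals of $\kappa$ it gives the first Gelfand-Dikii flow $\kappa_t=\{X_+,\kappa\}+\{\kappa,X\}_+$. For $r=0$, the gradient of $H_{k+2n}$ is $X=\lambda^{k/m}$, with $f=-b_1$. Therefore, {\it every hierarchy of the Kupershmidt series is bi-Hamiltonian, with ${\cal P}_1\delta H_{k+2n}={\cal P}_2\delta H_k$.} For $n=1$, we find ${\cal P}_1={\rm diag}(2\partial,-\frac12)$ and
\begin{equation}
{\cal P}_2:\quad u_t=2uq_x+u_xq+\tfrac32\psi\chi_x+\tfrac12\psi_x\chi,\qquad
\psi_t=q\psi_x+\tfrac32q_x\psi-\tfrac12u\chi .\label{NS}
\end{equation}
These are the operators $2{\cal D}_1$ and ${\cal D}_2$ of [3].

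\section{Dispersionless Limit of sTB Hierarchies:}

For $r=1$ and general $K$, the Lax function is
\begin{equation}
\lambda=p^m+\dots+u_1+u_0p^{-1}+\sigma p^{-2}-wp^{-3}.
\end{equation}
When $\ell=2$, put $\alpha=-\psi_{0,x}$, $\Phi_0=\psi_0+\theta u_1$ and $\Phi_1=\psi+\theta u_0$, and let $D=\partial_\theta+\theta\partial$. The flow with $B=p^2+2u_1p$ is then the dispersionless sTB equation
\begin{equation}
\Phi_{0,t}=2(D\Phi_0)\Phi_{0,x}+2\Phi_{1,x},\qquad \Phi_{1,t}=2\big((D\Phi_0)\Phi_1\big)_x,
\end{equation}
and $\lambda$ is the lowest component of the Lax function of [6], up to the sign of $\Phi_0$.

For any $\ell$, the first Gelfand-Dikii flow associated with the projection $()_{\geq1}$ is
\begin{equation}
\lambda_t=\{X_{\geq1},\lambda\}+\{\lambda,X\}_{\geq-1}
=\{X_{\geq1},\lambda\}_{\leq-2}+\{\lambda,X_{\leq0}\}_{\geq-1},\label{GD1}
\end{equation}
where $\delta F=\Tr X\delta\lambda$. {\it It is induced by the Hamiltonian structure}
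\begin{equation}
(\lambda_{\geq-1})_t=\{\lambda_{\geq-1},X_{\leq0}\}_{\geq-1},\qquad
\psi_t=-\Big(\frac{\delta F}{\delta\alpha}\Big)_x,\qquad
\alpha_t=\Big(\frac{\delta F}{\delta\psi}\Big)_x,\label{PA}
\end{equation}
{\it and $H_{k+m}$ generates the $k$th flow.} Here $X_{\leq0}=\sum_j(\delta F/\delta u_j)\,p^{-j}$.

Indeed, the first part of (\ref{PA}) is the Lie-Poisson structure of the Lie algebra of series of order at most zero. It has order at most $m-1$ and so preserves the leading term of $\lambda$. The second part is constant. Their direct sum is Hamiltonian. For a functional of $\lambda$, let $f_1$ and $f_2$ be the coefficients of $p$ and $p^2$ in $X$. Then $\delta F/\delta\alpha=-f_1\psi$ and $\delta F/\delta\psi=f_1\alpha-2f_2\psi_x-f_{2,x}\psi$, so (\ref{PA}) gives
\begin{equation}
\sigma_t=f_1\sigma_x+2f_{1,x}\sigma-2f_2w_x-3f_{2,x}w,\qquad w_t=f_1w_x+3f_{1,x}w .
\end{equation}
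This is exactly $\{X_{\geq1},\lambda\}_{\leq-2}$. For $H_{k+m}$ we have $X=\lambda^{k/m}$ and $f_j=b_j$, and we recover (\ref{dlax}) and (\ref{dpsi}). For $\ell=2$, eq.\ (\ref{PA}) reads $\Phi_{0,t}=D\,\delta F/\delta\Phi_1$, $\Phi_{1,t}=D\,\delta F/\delta\Phi_0$, which is the structure given in [6].

We turn to the nonlocal charges, whose dispersive counterparts go back to [15]. Traces of powers of $\lambda$ are local and Grassmann even, so these charges cannot be such traces. They are obtained by leaving the integration in the trace incomplete. For rapidly decreasing fields, define
\begin{equation}
y_s=\int_{-\infty}^xdx'\,\res\lambda^s\quad(s=1,2),\qquad \Psi=\int_{-\infty}^xdx'\,\psi .
\end{equation}
{\it For $r=1$, every $\ell$ and every polynomial $h$, the charges}
\begin{align}
Q[h]&=\int dx\,\psi\,h(y_1),\qquad E[h]=\int dx\,\psi\Psi\,h(y_1),\nonumber\\
N[h]&=\int dx\,\big[\alpha h(y_1)+\psi\,u_1h'(y_1)+\psi\,y_2h''(y_1)\big]\label{nl}
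\end{align}
{\it are conserved by all the flows.} Note that $u_1=\res(\lambda/p)$.

To prove this, let $\nabla=\partial_t-b_1\partial_x$ and $\hat\nabla\rho=\rho_t-(b_1\rho)_x$. Then $\hat\nabla(\rho A)=(\hat\nabla\rho)A+\rho\nabla A$, and $\rho$ is a conserved density if $\hat\nabla\rho$ is a total derivative. Eq.\ (\ref{dpsi}) gives
\begin{equation}
\hat\nabla\psi=0,\qquad\nabla\Psi=0,\qquad\hat\nabla\alpha=-(2b_2\psi_x+b_{2,x}\psi)_x .
\end{equation}
From (\ref{cons}), we have $y_{s,t}=\res B_p\lambda^s$. Together with the $p^0$ term of (\ref{dlax}) and with (\ref{nil}), this gives
\begin{gather}
\nabla y_1=2b_2\sigma-3b_3w,\qquad \psi\nabla y_2=2b_2u_0^2\psi,\nonumber\\
\psi\nabla u_1=(2b_2u_{0,x}+b_{2,x}u_0)\psi+3b_3w\alpha .\label{mat}
\end{gather}
In particular $\psi\nabla y_1=0$, which proves that $Q[h]$ and $E[h]$ are conserved. Next, two integrations by parts with $y_{1,x}=u_0$ show that, up to a total derivative,
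\begin{equation}
\hat\nabla(\alpha h)=-\big[(2b_2u_{0,x}+b_{2,x}u_0)\psi+3b_3w\alpha\big]h'-2b_2u_0^2\psi h''.
\end{equation}
By (\ref{mat}), this cancels $\hat\nabla(\psi u_1h'+\psi y_2h'')$. Every boundary term contains a rapidly decreasing fermion, so $N[h]$ is conserved too.

For the sTB equation, $nQ[y^{n-1}]$ is the charge $Q_n=\int dx\,d\theta\,(D^{-1}\Phi_1)^n$ of [6]. The further charge $Q_2'$ found there is a combination of $Q[y]$ and $N[y]$. Thus $N[h]$ supplies the general member of that set in terms of the Lax function. The $E[h]$ form an additional, bosonic set.

\section{Dispersionless Limit of SUSY KdV Hierarchy:}

With $\Phi=\psi+\theta u$, the SUSY KdV equation $\Phi_t=\Phi_{xxx}+3(\Phi(D\Phi))_x$ has the components
\begin{equation}
u_t=u_{xxx}+6uu_x-3\psi\psi_{xx},\qquad\psi_t=\psi_{xxx}+3(u\psi)_x .\label{skdv}
\end{equation}
Its nonstandard Lax operator is $D^2+D^{-1}\Phi$ [7]. For an eigenfunction $e^{zx}(\gamma_0+\theta\gamma_1)$ with eigenvalue $z$, the spectral problem reads $\gamma_{1,x}=-\psi\gamma_0$ and $\gamma_{0,xx}+z\gamma_{0,x}+u\gamma_0=\psi\gamma_1$. Eliminating $\gamma_1$ gives $L\gamma_0=-z\gamma_0$, with
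\begin{equation}
L=\partial^{-1}\big(\partial^2+u+\psi\partial^{-1}\psi\big).\label{Ls}
\end{equation}
This is Kupershmidt's operator divided by $\partial$, namely, the case $r=n=1$ of (\ref{sa}).

{\it The odd flows of (\ref{Ls}) are the flows of the SUSY KdV hierarchy, normalized by $\Phi_{t_k}=\partial^k\Phi+{}$nonlinear terms.}

For $k=3$, we have $B=\partial^3+3u\partial$ and $\tilde B=\partial^3+3\partial u$, and the equation for $\psi$ is that of (\ref{skdv}). In $(\tilde BK-KB)_+$, the part $\partial^2+u$ of $K$ contributes $u_{xxx}+6uu_x$. The part $\psi\partial^{-1}\psi=-w\partial^{-2}+\dots$ contributes $-3w_x$. This gives (\ref{skdv}).

For general odd $k$, the self-adjoint operator $L^k\partial^{-1}$ has no residue, so $B=(L^k)_+$. The residue of (\ref{lax}) is then $u_t=(\res L^k)_x$. The linear part of $\res L^k$ is $\res(\partial^{-1}u\partial^{k-1})=\partial_x^{k-1}u$, and that of $\psi_t$ is $\partial_x^k\psi$. Our flow and the $k$th flow of [5] are thus polynomial symmetries of (\ref{skdv}) with the same linear part. Suppose that their difference is nonzero, and let $d\geq2$ be the lowest degree occurring in it. The part of degree $d$ commutes with the linear flow $\partial_t=\partial^3$. In the symbolic representation [16], which assigns a variable $\zeta_i$ to the derivatives on each of the $d$ factors, this commutator is multiplication by $(\sum\zeta_i)^3-\sum\zeta_i^3$. This polynomial is nonzero, so the part of degree $d$ vanishes, a contradiction. Hence the flows coincide.

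The relations $L=\partial+O(\partial^{-1})$, $L^*=-\partial L\partial^{-1}$ and $L_{t_k}=[(L^k)_+,L]$ define the BKP hierarchy [17]. Therefore, {\it every solution of the SUSY KdV hierarchy gives a solution of the bosonic BKP hierarchy, with $\res L=u$ and with values in the even part of the Grassmann algebra.} For $\psi=0$, this is the Lax form of the theorem of [11].

By section {\bf 2}, the dispersionless limit has the Lax function
\begin{equation}
\lambda=p+up^{-1}-wp^{-3}.
\end{equation}
The pair $(D\Phi,\Phi)$ is the supersymmetry transform of $(u,\psi)$ with parameter $\theta$, so it obeys the same equations. Substituting it in $\lambda$ gives the nonstandard Lax function noted in [6]. Moreover, since $w^2=0$,
\begin{equation}
\tfrac14\lambda(2p)^2=p^2+\tfrac12(D\Phi)+\frac{(D\Phi)^2-2\Phi\Phi_x}{16p^2}-\frac{\Phi(D\Phi)\Phi_x}{32p^4}.
\end{equation}
This is the Lax function of [3], whose origin is thereby explained.

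The binomial theorem gives $\res\lambda^{2j+1}=\binom{2j+1}{j}(u^{j+1}-ju^{j-1}w)$ and, up to a multiple of $w$, $b_1=\binom{2j+1}{j}u^j$. Up to normalization, the charges and flows are therefore
\begin{gather}
I_j=\int dx\,(u^{j+1}-ju^{j-1}w),\nonumber\\
{\cal V}_j:\qquad u_t=(u^{j+1}-ju^{j-1}w)_x,\qquad\psi_t=(u^j\psi)_x .
\end{gather}
Section {\bf 3} shows that ${\cal P}_2\,\delta I_j=(2j+1){\cal V}_j$, with ${\cal P}_2$ as in (\ref{NS}). So the superconformal structure of [3] is the second Gelfand-Dikii bracket of $p\lambda$.

Section {\bf 4} applies with $\alpha=0$. The nonlocal charges $F_n=\int dx\,d\theta\,(D^{-1}\Phi)^n$ of [3] equal $nQ[y^{n-1}]$. Their $G_n=\int dx\,d\theta\,\Phi(D^{-1}\Phi)^n$ reduce to $\int dx\,y_1^ny_{1,x}$ and are functions of $\Tr\lambda$. The densities of the bosonic charges $E[h]$, in contrast, are not total derivatives.

We come finally to the first Hamiltonian structure. With dispersion, it is nonlocal [18]. Without dispersion, it cannot be a polynomial differential operator of the expected scaling weight. Such an operator would be ${\rm diag}(\partial,c)$ with $c$ constant. The equation for $u$ would then force the $u$-dependent part of the Hamiltonian to be $\int dx\,(u^3-3uw)$, which gives $\psi_t$ a multiple of $2u\psi_x+u_x\psi$ instead of $3(u\psi)_x$. Let us, therefore, allow denominators. For $u\neq0$, put
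\begin{equation}
\eta=\psi/u,\qquad W=\eta\eta_x=w/u^2,
\end{equation}
and, with $q=\delta F/\delta u$ and $\chi=\delta F/\delta\psi$, define
\begin{equation}
{\cal P}_0:\qquad u_t=(1+2W)q_x+W_xq+\eta\chi_x,\qquad\psi_t=(\eta q)_x-\tfrac14W\chi .\label{P0}
\end{equation}

{\it The local operator ${\cal P}_0$ is Hamiltonian and compatible with ${\cal P}_2$, and}
\begin{equation}
\frac{{\cal P}_0\,\delta I_{j+1}}{j+2}=\frac{{\cal P}_2\,\delta I_j}{2j+1}={\cal V}_j,\qquad j=0,1,2,\dots\label{len}
\end{equation}
In particular, the dispersionless SUSY KdV equation is ${\cal P}_0\delta I_2={\cal P}_2\delta I_1$.

The Lax function suggests the right variables. Let $p_\pm$ be the two roots of $\lambda(p)=z$ which reduce to those of $p^2-zp+u$ at $w=0$. They satisfy $(p_+-p_-)^2=z^2-4u+2(z^2-2u)W$. For $z^2=-4b$, this equals $-4(R+b)$, where $R=u+(u+2b)W$. Let us take $R$ and $\xi=\psi/\sqrt u$ as new fields. The inverse transformation is
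\begin{equation}
u=R-sT,\qquad\psi=\sqrt R\,\xi,\qquad T=\xi\xi_x=RW,\qquad s=1+2b/R .
\end{equation}
Consider the direct sum of the dispersionless KdV pencil and a free fermion,
\begin{equation}
R_t=2(R+b)\Big(\frac{\delta F}{\delta R}\Big)_x+R_x\frac{\delta F}{\delta R},\qquad
\xi_t=-\frac12\frac{\delta F}{\delta\xi},\label{pen}
\end{equation}
which is Hamiltonian for every $b$. With $a=1+2bW/R$, the chain rule gives
\begin{gather}
\frac{\delta F}{\delta R}=aq+\tfrac12\eta\chi,\qquad
\frac{\delta F}{\delta\xi}=\sqrt R\,\chi-2sq\xi_x-(sq)_x\xi,\nonumber\\
u_t=aR_t-sT_t,\qquad\psi_t=\sqrt R\,\xi_t+\tfrac12\eta R_t .
\end{gather}
The $q$ terms of $u_t$ are $2Gq_x+G_xq$, where
\begin{equation}
G=(R+b)a^2-s^2T=R+b-RW=u+b(1+2W).
\end{equation}
Using $\eta W=\eta W_x=0$, $\psi=R\eta$ and $sR=R+2b$, we also find
\begin{align}
\psi_t&=\big((R+2b)\eta_x+R_x\eta\big)q+(\tfrac32R+2b)\eta q_x-\tfrac12\big(R-(R+b)W\big)\chi\nonumber\\
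&=q\psi_x+\tfrac32q_x\psi+2b(\eta q)_x-\tfrac12(u+bW)\chi .
\end{align}
Skew symmetry fixes the $\chi$ terms of $u_t$. Thus (\ref{pen}) is precisely ${\cal P}_2+2b{\cal P}_0$. As this is Hamiltonian for all $b$, the operator ${\cal P}_0$ is Hamiltonian and compatible with ${\cal P}_2$.

It remains to verify (\ref{len}). The gradient of $I_{j+1}$ is
\begin{equation}
q=u^{j+1}\big(j+2-j(j+1)W\big),\qquad
\chi=-(j+1)\big(2u^{j+1}\eta_x+(j+2)u^ju_x\eta\big).
\end{equation}
Since $W\chi=0$, eq.\ (\ref{P0}) gives $\psi_t=(j+2)(u^j\psi)_x$. Furthermore,
\begin{align}
2Wq_x+W_xq&=(j+2)\big(u^{j+1}W_x+2(j+1)u^ju_xW\big),\nonumber\\
\eta\chi_x&=-(j+1)\big(2u^{j+1}W_x+(3j+4)u^ju_xW\big).
\end{align}
These add up to $-j(u^{j+1}W)_x$. Adding $q_x$, we get $u_t=(j+2)(u^{j+1}-ju^{j+1}W)_x$, which proves (\ref{len}).

There is no conflict with [3,8], where the limit of the nonlocal superspace operator was considered, since ${\cal P}_0$ is constructed directly in the dispersionless theory. A bi-Hamiltonian form of a fermionic dispersionless KdV system is also discussed in [19].

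\section{Conclusion}

The Lax functions of the dispersionless Kupershmidt, sTB and SUSY KdV equations are the lowest cases of the single expression (\ref{lam}), which is the limit of the scalar operator (\ref{K}). For every order, a Gelfand-Dikii bracket of this function extends to the fermions and generates all the flows. For $r=1$, the incomplete traces of $\lambda$ and $\lambda^2$ give the nonlocal charges (\ref{nl}). The scalar operator also places SUSY KdV inside the BKP hierarchy, and the roots of its Lax function lead to a pair of compatible local Hamiltonian structures.

Several questions remain. Our results concern the equations, and we have not studied the convergence of solutions as $\eps\to0$. We have not shown that the charges found here are complete. We do not know whether ${\cal P}_0$ has an analog for $n>1$, or whether it is the limit of a dispersive structure. It would also be interesting to find which other Manin-Radul operators can be brought to a scalar form.

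\end{document}
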